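# A sharp limit on the interaction-induced softening of multi-band excitations of a Bose gas in a 1D optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far repulsive interactions can lower the excited Bogoliubov bands of a condensate in a sinusoidal lattice. At every depth, interaction strength and quasi-momentum, all excited bands lie above $\omega_h/\sqrt8$, where $\omega_h$ is the harmonic frequency of a well. The constant is optimal: when the chemical potential is one recoil energy above the barrier, every excited band approaches this fraction of $\omega_h$ as the depth grows. We also obtain the first interband frequency in deep lattices, with an error bound uniform from the ideal gas to the Thomas–Fermi regime. At fixed density its interaction shift decreases with depth, contrary to the effective-potential picture.

## I. Introduction

The excitation spectrum of a lattice gas is a direct probe of its interactions. Liu *et al.* [1] kicked a condensate by coherent light scattering and measured the interband frequencies $\omega_{10}$ and $\omega_{20}$ at zero quasi-momentum. They found values below those of the bare lattice and attributed the difference to repulsion. Their qualitative analysis used the effective potential of Choi and Niu [2] and a tight-binding model [3].

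Bogoliubov bands have been computed numerically [3,4] and treated analytically for delta barriers [5]. Cabrera-Gutiérrez *et al.* [6] later found the intrasite oscillation insensitive to interactions, and explained this by Kohn's theorem [7]. Barrier-induced changes of collective frequencies are known in double wells [8]. In shell-shaped condensates, hydrodynamic theory predicts a frequency dip when the density at the barrier vanishes [9]. We know of no earlier result that gives the largest possible softening of the lattice bands.

Here we solve that problem for the full Bogoliubov equations, including quantum pressure. Our lower bound involves no expansion in depth or coupling. We also derive the size of the shift in deep lattices.

Section II describes the model and Sec. III presents the results. Section IV contains the proofs, and Sec. V concludes.

## II. Model description

We consider a zero-temperature condensate in an infinite lattice, uniform in the transverse directions. Lengths are in units of $1/k_L$, energies in $E_R$, and frequencies in $E_R/\hbar$. The ground state is the positive, even, $\pi$-periodic solution of
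$$-\psi''+V\psi+\rho\psi=\mu\psi,\qquad V=s\sin^2x. \tag{1}$$
Here $\rho=\psi^2=U_0n(x)/E_R$ includes the coupling $U_0>0$. The harmonic frequency is $\omega_h=2\sqrt s$.

Put $w=-\psi'/\psi$ and $U=V+\rho-\mu=w^2-w'$. The phase fluctuation $\theta$ and relative amplitude fluctuation $f$ obey
$$A\theta=\omega f,\qquad Bf=\omega\theta,\qquad A=-\partial_x^2+2w\partial_x,\qquad B=A+2\rho. \tag{2}$$
With $(\theta,f)=\int\rho\,\theta^*f\,dx$, the quadratic forms are
$$A[\theta]=\int\rho|\theta'|^2dx,\qquad B[f]=A[f]+2\int\rho^2|f|^2dx.$$
The squared bands $\omega_n(q)^2$, $n=0,1,\dots$, are the min–max values of
$$\frac{A[\theta]}{(\theta,B^{-1}\theta)},\qquad (\theta,B^{-1}\theta)=\sup_f\frac{|(\theta,f)|^2}{B[f]}, \tag{3}$$
over Bloch functions of quasi-momentum $q$. Band $n=0$ is the phonon band.

The mean momentum couples to odd modes at $q=0$, which vanish at $x=0$ and $\pi/2$. We call their lowest frequency $\omega_{10}$. Taking absolute values in (3) shows that this mode has $\theta,f\ge0$ on $[0,\pi/2]$.

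Differentiating $U=w^2-w'$ gives
$$Bw=V'. \tag{4}$$
By the maximum principle and Hopf's lemma, $w>0$ on $(0,\pi/2)$, with simple zeros at both ends.

## III. Results and analysis

**Theorem 1.** *For every $s>0$, every repulsive coupling, every $q$ and every $n\ge1$,*
$$\omega_n(q)>\sqrt{s/2}=\omega_h/\sqrt8. \tag{5}$$

This covers both transitions studied in Ref. [1].

**Theorem 2.** *Let $\mu=s+1$. For each fixed $n\ge1$, uniformly in $q$,*
$$\omega_n(q)=\frac{\omega_h}{\sqrt8}\left[1+O\big((\ln s)^{-2}\big)\right]\qquad(s\to\infty).$$

Thus the constant in (5) cannot be improved for any band. Moreover, arbitrarily many bands crowd toward the same threshold. The physical reason is that the sound speed then vanishes almost linearly at each barrier, a mechanism related to the dip of Ref. [9].

Below that coupling we can give the frequency itself. Let $\langle\cdot\rangle$ denote the average with weight $\rho$ over $[0,\pi/2]$.

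**Theorem 3.** *There are absolute constants $c,C,s_0>0$ such that, for $s\ge s_0$ and $\mu\le cs$,*
$$\left|\omega_{10}^2-\big(4s-4\mu+3\langle\rho\rangle\big)\right|\le C\mu^2/s. \tag{6}$$
*At fixed spatial mean $\bar\rho=U_0\bar n/E_R$, as $s\to\infty$,*
$$\omega_{10}-\omega_{10}^{\rm bare}=-\sqrt{\pi/32}\;\bar\rho\,s^{-1/4}+O(s^{-1/2}). \tag{7}$$

These results determine the sign of the shift. Let $E_0$ be the bare ground energy and $\Delta\mu=\mu-E_0$. Since $0\le\langle\rho\rangle\le\Delta\mu$, repulsion lowers $\omega_{10}^2$ by an amount between $\Delta\mu$ and $4\Delta\mu$, up to $O(\mu^2/s)$.

The sign reverses at strong coupling. We have $\rho\ge\mu-s$, because $U\ge0$ at the density minimum. Odd periodic functions satisfy $\int\theta'^2\ge4\int\theta^2$, and $B\ge2\rho$. Hence (3) gives $\omega_{10}^2\ge8(\mu-s)$, which exceeds $\omega_h^2$ for $\mu>3s/2$.

The effective-potential picture replaces $s$ by $s/(1+\bar\rho/2)$. It predicts a shift growing as $s^{1/2}$, whereas (7) decays as $s^{-1/4}$. The parameters quoted in Ref. [1] give $\bar\rho\simeq0.22$. At $s=25$, the leading terms of the two predictions are $-0.50$ and $-0.03$.

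These numbers are asymptotic estimates, since we have not evaluated the remainder constant. They indicate that a shift of the effective-potential size would need another explanation. Note also that $\omega_{10}^{\rm bare}=\omega_h-1+O(s^{-1/2})$, so an offset of one recoil frequency from $\omega_h$ occurs without interactions.

## IV. Theory of the excited bands

### A. Shape of the ground state

Use $y=\cos^2x$, so that $y=0$ is the barrier top and $y=1$ the well centre. Dots denote $y$-derivatives. By symmetry, $\psi$ is analytic in $y$ on $[0,1]$. With $\rho_b$ the density at the barrier, define
$$X=\frac{\dot\psi}{\psi}=\frac{w}{\sin2x}>0,\qquad Z=\frac{\ddot\psi}{\psi},\qquad W=2yX,\qquad p=4y(1-y),$$
$$P=\frac{\dot\rho}{s},\qquad M=\frac{\rho-\rho_b}{sy},\qquad \vartheta=1-\frac{\rho_b}{\rho}=\frac{WM}{P}.$$
Then
$$U=pZ+2(1-2y)X,\qquad \dot U=s(P-1),\qquad \dot X=Z-X^2,$$
$$\dot P=P(X+Z/X),\qquad y\dot M=P-M,\qquad y\dot\vartheta=W(1-\vartheta).$$
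Let $\mathcal D=p\,\partial_y+6(1-2y)$. Differentiating the expression for $U$ gives
$$\mathcal DZ=4X-s(1-P)+2(1-2y)X^2. \tag{8}$$

We repeatedly use an *endpoint rule*. Suppose $(\mathcal D+p\alpha)u=\beta K$, with smooth coefficients and $\beta>0$. On a maximal interval $(y_1,y_2)$ where $u<0$, the function $p^{3/2}e^{\int\alpha}u$ vanishes at both ends. Therefore
$$K(y_1)\le0\le K(y_2).$$
In particular, $K$ cannot decrease strictly on that interval.

**Lemma 1.**

1. $M\le\min(P,1)$.
2. Where $P<1$, we have $Z\ge-PX^2$, or equivalently $\dot P\ge P(1-P)X$.
3. $Z\le X^2$.
4. $yX(4X+1)\le s$.

*Proof.* We first show that $\{W<1\}$ is an interval starting at $y=0$. Put $\chi=\psi/\cos x$ and
$$\Omega=\cos^2x\,\chi'=\psi\sin x\,(1-W).$$
Then $\Omega(0)=0<\Omega(\pi/2)$ and $\Omega'=F\psi\cos x$, where
$$F=1+U=\cos^2x\,(\chi^2-s)+1+s-\mu.$$
Suppose $\Omega>0$ on a maximal interval $(x_1,x_2)$ with $x_2<\pi/2$. Then $\chi$ increases there and $F(x_2)\le0$.

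- If $\chi(x_2)^2\le s$, then $F$ increases strictly on the interval and is negative. This contradicts $\Omega(x_1)=\Omega(x_2)$.
- If $\chi(x_2)^2>s$, then $1+s-\mu<0$ and $F'(x_2)<0$. Beyond $x_2$, $F$ stays negative as long as $\chi$ decreases. Thus $\Omega$ keeps decreasing, contradicting $\Omega(\pi/2)>0$.

*(1)* The identity $\rho'''=4U\rho'+2U'\rho$ becomes $\mathcal D\dot P=PK_1$, with
$$K_1=4(1+U)+2\rho(1-1/P),\qquad \dot K_1=6s(P-1)+2\rho\dot P/P^2.$$
Consider a maximal interval on which $\dot P<0$. At its ends $p\dot P=0$, so there
$$1+U=(1-W)[1+2(1-y)X].$$
If $P(y_1)\le1$, then $K_1$ decreases strictly, which is impossible. Hence $P(y_1)>1$, and $K_1(y_1)\le0$ forces $W(y_1)>1$. It follows that $W(y_2)\ge1$. Now $K_1(y_2)\ge0$ forces $P(y_2)\ge1$.

Thus $P$ can decrease only where both $W\ge1$ and $P\ge1$. Where $W<1$, the density is convex on $[0,y]$, so $M\le P$. Elsewhere $M/P=\vartheta/W<1$.

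Also, $\{P<1\}$ is an initial interval, so $U$ has its maximum at an endpoint. Since $U>0$ at $y=0$ and $U<0$ at $y=1$,
$$sy(M-1)=U-U|_{y=0}\le0.$$

*(2)* For $S=Z+PX^2$, Eq. (8) gives
$$(\mathcal D+pX)S=(1+3P)XK_2,\qquad K_2=U+\frac4{1+3P}-\frac{s(1-P)}{(1+3P)X}.$$
On $\{P<1\}$, $U$ decreases strictly and $P$ does not decrease. Where also $S<0$,
$$\partial_y\ln\frac{(1+3P)X}{1-P}\le X\left[\frac{3P(1-P)}{1+3P}-1\right]<0.$$
So $K_2$ decreases strictly there. At the point where $P$ first reaches 1, $S=X\dot P\ge0$. The endpoint rule therefore excludes $S<0$ on $\{P<1\}$.

*(3)* Equation (8) also gives
$$(\mathcal D+2pX)\dot X=XK_3,\qquad K_3=4+2\rho+4(2y-1)X-s/X.$$
A maximal interval with $\dot X>0$ would have $K_3(y_1)\ge0\ge K_3(y_2)$. If $y_2\ge1/2$, the displayed formula gives $K_3(y_2)>K_3(y_1)$. If $y_2<1/2$, the same contradiction follows from
$$K_3=4+2(\mu-V)+2pX^2-s/X,$$
which holds at both ends because $p\dot X=0$ there.

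*(4)* Choose $\gamma>0$ with $\gamma^2+\gamma/2=s$. At a positive maximum of $w-\gamma\sin x$, necessarily interior, Eq. (4) would give
$$V'>\gamma\sin x+\gamma^2\sin2x\ge V'.$$
Hence $2X\sqrt y\le\gamma$, and $s\ge4yX^2+\sqrt y\,X\ge yX(4X+1)$. ∎

### B. Two Hardy inequalities

We use the classical ground-state representation. Expanding $\int\rho(\theta'-h\theta)^2\ge0$ on $[0,\pi/2]$ gives
$$A[\theta]\ge\int\rho\,(-h'+2wh-h^2)\,\theta^2dx \tag{9}$$
when the boundary terms vanish. Both choices of $h$ below are $O(1/x)$ at $x=0$ and zero at $\pi/2$. The test functions therefore need to vanish only at $x=0$.

Define
$$\Lambda=\frac{5-2M}{3}\in[1,5/3),\qquad L=\Lambda+\frac2X.$$

**Lemma 2.** *If $\theta$ vanishes at $x=0$, then $A[\theta]\ge\int\rho\,(XL/2)\,\theta^2dx$.*

*Proof.* Take $h=\cot x+(\vartheta/2)\tan x$. Using $w=W\tan x$ and $W\ge\vartheta$,
$$-h'+2wh-h^2=1+W-\vartheta+\frac{\vartheta^2}4+\frac{4W-\vartheta(2+\vartheta)}{4y}
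\ge1+\frac X2\left[4-(2+\vartheta)\frac MP\right].$$
It suffices to prove that
$$J=(7+2M)P-3(2+\vartheta)M$$
is positive. At $y=0$, $J=M(1+2M)>0$.

At a zero of $J$, we have $M[3(2+\vartheta)-2P]=7P$. Since $M\le P$, this implies $2P\le3\vartheta-1<2$. Lemma 1(2) applies and gives
$$\frac{y\dot J}{P}\ge\tfrac32\vartheta(2+\vartheta)(1-P)-(3\vartheta-1-2P)-3\vartheta(1-\vartheta)$$
$$=(1-P)\left(1-3\vartheta+\tfrac92\vartheta^2\right)+3P(1-\vartheta)^2>0.$$
So $J$ has no first zero. ∎

**Lemma 3.** *If $f\not\equiv0$ vanishes at $x=0$, then $B[f]>\int\rho\,\dfrac{s}{XL}\,f^2dx$.*

*Proof.* Use (9) with $h=u'/u$, where $u=X\sin x$. Equation (4) gives
$$\frac{Bu}{u}=\frac sX(1-\delta),\qquad s\delta=3X-4(1-y)Z.$$
We must show that $\delta<\delta_*=1-1/L$ for $y<1$.

Put $e=X/s$, $t=4(1-y)X$ and $d=\delta/e$. Lemma 1 gives
$$d\ge3-t,\qquad d\le3+Pt\ \text{ where }P<1. \tag{10}$$
From (8) and the definitions,
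$$p\dot\delta=(1-y)[4(1-P)-6\delta+2e(1-t)]+ye(3-t-d),$$
$$p\dot\delta_*=-\frac{8(1-y)(P-M)}{3L^2}-\frac{2sye(3-t-d)}{X^2L^2}.$$
With $\delta_0=1-1/\Lambda$, we also have
$$4(1-P)+\frac{8(P-M)}{3L^2}\le4(1-P)+\frac{4(P-M)}\Lambda=(10-4P)\delta_0.$$

Suppose $\delta\ge\delta_*$ at some $y<1$, and set $r=\delta_0/\delta$. Since $\delta_0<2/5$ and $\delta_*-\delta_0>18/(25X+30)$,
$$0\le r<\frac{5X+6}{5X+15}. \tag{11}$$
Combining these relations, and using $3-t-d\le0$, gives
$$\frac pe(\dot\delta-\dot\delta_*)\le(1-y)H+y(3-t-d), \tag{12}$$
where
$$H=4(1-P)_+\,rd-6(1-r)d+2-2t.$$
We claim that the right side of (12) is negative.

*Case $d>3$.* By (10), $4(1-P)_+d\le12+t$. Hence $H\le30r-16-t$, and the right side of (12) is at most
$$(1-y)(30r-16-4X)<-(1-y)\frac{4X^2-2X+12}{X+3}<0.$$

*Case $d\le3$.* It suffices to prove $H<0$. By (11),
$$H<\frac{4X-6}{X+3}\,d+2-2t. \tag{13}$$
If $X\le6/7$, the coefficient of $d$ is at most $-2/3$. Then $d\ge3-t$ gives $H<0$.

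If $X>6/7$, use $\delta\ge2/(X+2)$ and Lemma 1(4) to obtain $y\le d(X+2)/(8X+2)$. Insert this into $t=4(1-y)X$ in (13). The resulting bound increases with $d$, so we may set $d=3$:
$$H<\frac{14X-12}{X+3}-\frac{4X(5X-4)}{4X+1}
\le\frac7{27}(14X-12)-\frac34(5X-4)<0.$$

This proves the claim. The left side of (12) vanishes at $y=0$, so $\delta<\delta_*$ there. At a first point of equality it would be nonnegative, which the claim excludes. ∎

### C. Proof of Theorem 1

Remove the Bloch conditions at $x=\pm\pi/2$. This enlarges the spaces of both $\theta$ and $f$ in (3), so no min–max value increases. The resulting problem separates into odd and even sectors and has one zero mode, which is even.

For odd functions, Cauchy–Schwarz and Lemmas 2 and 3 give
$$(\theta,f)^2<\frac2s\,A[\theta]B[f].$$
Thus every odd frequency exceeds $\sqrt{s/2}$.

For even modes, work on $[0,\pi/2]$ with Neumann conditions. Let $f_0=B^{-1}1>0$, and write $f=f_0g$, $j=\rho\theta'$ and $k=\rho f_0^2g'$. Equation (2) becomes
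$$\omega g=-\frac{j'}{\rho f_0},\qquad \omega\theta=g-\frac{k'}{\rho f_0}. \tag{14}$$
For $\omega>0$ this is equivalent to
$$\mathcal Tj=\frac{\omega k}{\rho f_0^2},\qquad
\left(\mathcal T+\frac1{\rho f_0^2}\right)k=\frac{\omega j}{\rho},$$
where $\mathcal T=-\partial_x(\rho f_0)^{-1}\partial_x$ has Dirichlet conditions. Both Green kernels are positive. By the Perron–Frobenius theorem for positive integral kernels, the lowest nonzero even mode has $j,k\ge0$.

For that mode, $g$ increases and $(1,f)=0$, so $g(0)\le0$. Since $k'(0)\ge0$, Eq. (14) gives $\omega\theta(0)\le g(0)$. Also $(\theta,f_0)=(f,1)/\omega=0$.

Normalize $(\theta,f)=1$, and put $\tilde\theta=\theta-\theta(0)$ and $\tilde f=f-g(0)f_0$. Then
$$A[\tilde\theta]=\omega,\qquad B[\tilde f]=\omega+g(0)^2(1,f_0),$$
$$(\tilde\theta,\tilde f)=1+\theta(0)g(0)(1,f_0)\ge B[\tilde f]/\omega.$$
Both functions vanish at $x=0$. Therefore
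$$\frac s2<\frac{A[\tilde\theta]B[\tilde f]}{(\tilde\theta,\tilde f)^2}\le\omega^2.\qquad∎$$

### D. Proof of Theorem 2

Let $z=\pi/2-x$ and $\mu=s+1$, the value at which (1) has the known solution $\sqrt s\cos x$ [10]. We claim
$$s\sin^2z\le\rho\le sz^2+\sqrt s+1.$$
For the lower bound, note that $F=\cos^2x\,(\chi^2-s)\ge0$ at the minimum of $\chi$. For the upper bound, $\phi=(sz^2+\sqrt s+1)^{1/2}$ satisfies
$$\phi''/\phi\le\sqrt s\le V+\phi^2-\mu.$$
This excludes a maximum of $\psi/\phi$ greater than 1.

On $s^{-1/5}\le z\le s^{-1/10}$, it follows that $\rho=sz^2[1+O(s^{-1/10})]$ and $U=O(s^{-1/10})\rho$.

Take $\theta=z^{-1/2}v(\ln z)$ on this interval and zero elsewhere in the cell. Let $v$ range over the span of the first $n+1$ Dirichlet sine functions on the logarithmic interval, whose length is $(\ln s)/10$. These functions are admissible for every $q$, and
$$\int z^2\theta_z^2\,dz\le\left[\frac14+\frac{100\pi^2(n+1)^2}{(\ln s)^2}\right]\int\theta^2dz.$$

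Choose $u=\psi f=\theta/(2\sqrt s\,z)$. We have $B[f]=\int[u'^2+(U+2\rho)u^2]$ and $\int u'^2=O(s^{-1/5})\int\theta^2$. Hence
$$(\theta,B^{-1}\theta)\ge2(\theta,f)-B[f]=\left[\tfrac12+O(s^{-1/10})\right]\int\theta^2dz.$$
The min–max principle gives $\omega_n(q)^2\le(s/2)[1+O((\ln s)^{-2})]$. Theorem 1 supplies the lower bound. ∎

### E. Proof of Theorem 3

Put $\ell=\sqrt{\mu/s}$, which is small. For large $s$, $\mu\ge E_0\ge\sqrt s/2$. Below, $C$ denotes absolute constants.

**Density estimates.** With $x_1=\ell/5$,
$$\rho(x_1)\ge\rho(0)/7,\qquad
\rho(\xi)\le2\rho(x)e^{-(\xi^2-x^2)/(12\ell^2)}\quad(0\le x\le\xi\le\pi/4). \tag{15}$$

For the first estimate, note that $\rho(0)\le\mu$. If $\mu^2\ge2\pi^2s$, then $(\sqrt\mu/2)\cos(\pi x/\ell)$ is a subsolution of (1) on $|x|\le\ell/2$. It lies below $\psi$ by the ratio argument of Sec. IV D. Otherwise, use $\psi\ge\psi(0)(1-\mu x^2/2)$, which follows from $\psi''\ge-\mu\psi(0)$.

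For the second estimate, let $2\ell\le x\le\pi/4$. On $[x,2x]$ we have $U\ge\kappa^2$, with $\kappa=\sqrt s\,x/3$. Comparison in $w'=w^2-U$, with $w(2x)\ge0$, gives
$$w(x)\ge\kappa\tanh\kappa x\ge x/(12\ell^2).$$
Integration and the monotonicity of $\rho$ prove (15). In particular, $\langle x^{2j}\rangle=O(\ell^{2j})$.

**Upper bound.** The trial pair $\theta=V'$, $f=w$ gives a bound of the usual sum-rule type [11]:
$$\omega_{10}^2\le4s\frac{\langle\cos^22x\rangle}{\langle\cos2x\rangle}
=4s\left[1-2\langle x^2\rangle+O(\ell^4)\right]. \tag{16}$$

**Lower bound.** Take the nonnegative mode with $\omega=\omega_{10}$ and $(\theta,f)=1$ on $[0,\pi/2]$. Then $A[\theta]=B[f]=\omega$.

The function $\Phi=\psi(\theta+f)$ vanishes at $\pi/2$. On $[\pi/8,\pi/2]$ it obeys $\Phi''\ge(U-\omega)\Phi\ge s\Phi/9$, so $\Phi(x+\pi/8)\le e^{-\pi\sqrt s/24}\Phi(x)$ there. Lemma 2 gives $\int\Phi^2\le4\omega$. The region $x>\pi/4$ thus contributes only $O(\ell^4)$ to $(\theta,f)$.

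Since $f$ vanishes at both ends, (9) with $h=w'/w$ gives $B[f]\ge\int\rho(V'/w)f^2$. Write $\theta=x\eta$, and define on $[0,\pi/4]$
$$dm=-x\rho'\,dx,\qquad \beta=\frac{2x}{\sin2x}-1,\qquad Q=\int\rho x^2\eta'^2dx.$$
Cauchy–Schwarz and integration by parts give, respectively,
$$1-C\ell^4\le\frac{\omega}{4s}\int(1+\beta)\eta^2dm,\qquad
\omega\ge Q+\int\eta^2dm. \tag{17}$$
Because $\beta=2x^2/3+O(x^4)$, its mean with respect to $m$ is $\bar\beta=2\langle x^2\rangle+O(\ell^4)$.

We now use Muckenhoupt's inequality [12]: if $\zeta(a)=0$, then
$$\int_a^b\zeta^2d\nu\le4\sup_x\left\{\nu([x,b])\int_a^x\frac{d\xi}{v(\xi)}\right\}\int_a^bv\,\zeta'^2dx.$$
Apply it and its mirror image on the two sides of $x_1$, with $\zeta=\eta-\eta(x_1)$, $v=\rho x^2$ and $d\nu=(1+x^2/\ell^2)dm$. By (15), the two factors in the supremum are bounded as follows:

- On the left, by $2x\rho(0)$ and $7/[x\rho(0)]$.
- On the right, by $C\rho(x)x^3/\ell^2$ and $C\ell^2/[\rho(x)x^3]$.

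Therefore $\int\zeta^2d\nu\le CQ$.

Let $m_0=\int dm$. We have $|\beta-\bar\beta|\le C(\ell^2+x^2)$, $\int d\nu\le Cm_0$, and $\eta(x_1)^2m_0\le2\int\eta^2dm+CQ$. Since $\beta-\bar\beta$ has zero mean,
$$\int(\beta-\bar\beta)\eta^2dm\le C\ell^2|\eta(x_1)|\sqrt{m_0Q}+C\ell^2Q
\le Q+C\ell^4\int\eta^2dm.$$
Together with (16) and (17), this proves
$$\omega_{10}^2=4s-8s\langle x^2\rangle+O(\mu^2/s). \tag{18}$$

Multiplying $\rho'''=4U\rho'+2U'\rho$ by $\sin2x$ and integrating gives
$$\left\langle(4+4V+3\rho-4\mu)\cos2x+s\sin^22x\right\rangle=0.$$
Thus $8s\langle x^2\rangle=4\mu-3\langle\rho\rangle+O(\mu^2/s)$, and (6) follows.

**Fixed density.** Let $G=\pi\bar\rho$. Let $E(G)$ be the minimum of $\int(\varphi'^2+V\varphi^2+G\varphi^4/2)$ over normalized periodic functions, and let $\varphi_0$ be the bare ground state. Standard Mathieu asymptotics [13] give
$$E_0=\sqrt s+O(1),\qquad \omega_{10}^{\rm bare}=2\sqrt s-1+O(s^{-1/2}),\qquad \max\varphi_0^2=O(s^{1/4}),$$
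$$I_0=\int\varphi_0^4=\frac{s^{1/4}}{\sqrt{2\pi}}+O(s^{-1/4}).$$

The trial function $\varphi_0$ gives $E(G)\le E_0+GI_0/2$. For the converse, use $\varphi^4\ge2\varphi^2\varphi_0^2-\varphi_0^4$. The potential $G\varphi_0^2$ has norm $O(s^{1/4})$ and the bare gap is of order $\sqrt s$, so first-order perturbation theory has error $O(1)$. Hence $E(G)=E_0+GI_0/2+O(1)$.

The interaction energy $I=\langle\rho\rangle/2$ satisfies the variational bounds
$$E(2G)-E(G)\le I\le E(G)-E_0.$$
So $I=GI_0/2+O(1)$. Using $\mu=E(G)+I$ in (6) gives
$$\omega_{10}^2-(\omega_{10}^{\rm bare})^2=-GI_0+O(1),$$
which is (7). ∎

## V. Conclusion

Repulsion cannot lower any excited Bogoliubov band of a sinusoidal lattice to $\omega_h/\sqrt8$. No larger constant works, because every excited band approaches this value in deep lattices with $\mu=s+1$. Well below that coupling, the first interband frequency is fixed by the chemical potential and the interaction energy, and its shift at fixed density decays as $s^{-1/4}$.

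These results concern the zero-temperature condensate. They do not cover the normal or Mott regime also explored in Ref. [1].
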